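\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\var}{\operatorname{var}}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}

\begin{document}

\title[Factorial windows in the Bramson-Kalikow model]{Phase transition in the Bramson-Kalikow model with windows of factorial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bramson-Kalikow model, with its original geometric weights and at every noise level, has several $g$-measures for a sequence of windows $m_j\le (j+1)^{Cj}$. The explicit windows of Gallesco, Gallo and Takahashi for such weights grow like a tower of exponentials, and exponential growth is necessary. The variations of our $g$-function are at most $n^{-c/\log\log n}$. We also prove that enlarging these windows can restore uniqueness, so that no threshold in the growth of the windows separates the two regimes. Both proofs rest on an exact loss of memory at the points of increase of the partial sums.
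\end{abstract}

\maketitle

\section{Introduction}

A $g$-measure is the law of a stationary chain whose transition probabilities are a given function $g$ of the whole past \citep{DF,Keane}. For positive $g$, uniqueness holds when the variations $\var_n(g)$ are square summable \citep{JO}, and slightly beyond \citep{JOP,BCJO}. A model built for the purpose by \citet{BHS}, and studied further by \citet{DiasF}, shows that the exponent $2$ cannot be increased.

The first and simplest example of non-uniqueness is the model of \citet{BK}, or BK model. At each step the chain selects, with probability $\lambda_j$, the window formed by its last $m_j$ symbols, and copies the majority of this window with a fixed probability of error. The model was revisited by \citet{Lacroix}, \citet{Friedli} and \citet{GT}. The closest work to ours is that of \citet{GGT}, who gave explicit parameters for non-uniqueness. For geometric weights their windows satisfy $m_{j+1}=c^{m_j}$, and in both of their examples the variations decay more slowly than the reciprocal of any iterated logarithm. This is very far from the rate $n^{-1/2}$ of the uniqueness criteria. They asked whether the model passes sharply from one regime to the other. Later they asked whether a model of this type can have a phase transition with variations in some $\ell^q$ \citep{GGT2}.

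Our main result (Theorem \ref{theo:main}) closes most of this gap. It replaces the tower by $\log m_j=O(j\log j)$, whereas the square summability criterion rules out $\log m_j=o(j)$. The variations are then at most $n^{-c/\log\log n}$ (Corollary \ref{cor:var}). This misses the classes $\ell^q$ by the factor $\log\log n$ in the exponent, and we do not decide whether that factor can be removed. Theorem \ref{theo:unique} shows that, for the same weights, uniqueness can hold with much larger windows. The phase transition is therefore not monotone in the windows (Corollary \ref{cor:alt}), and there is no sharp transition in terms of their rate of growth.

The proof of Theorem \ref{theo:main} has three ingredients: (1) an exact coalescence at the points of increase of the partial sums, (2) a rearrangement of trajectories, which compares the rate at which a window loses its majority with the rate at which the chain changes phase, and (3) the choice of each new window as the shortest one that makes this rate sensitive to one of the remaining weights. The Markov truncations and their joint construction follow \citet{BK} and \citet{GGT}. Ingredient (1) is modelled on the regeneration of ballistic random walks at record times, as in \citet{SZ}, and (2) is a version for dependent steps of the cyclic shift argument of \citet{Spitzer}.

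Section \ref{sec:main} contains the definitions and statements, and Section \ref{sec:coupling} the couplings. Theorem \ref{theo:main} and Corollary \ref{cor:var} are proved in Section \ref{sec:proof1}, Theorem \ref{theo:unique} and Corollary \ref{cor:alt} in Section \ref{sec:proof2}.

\section{Notation, definitions and main results}\label{sec:main}

Fix $\epsilon\in(0,1/2)$, positive \emph{weights} $(\lambda_j)_{j\ge1}$ of sum $1$, and a strictly increasing sequence of positive odd integers $(m_j)_{j\ge1}$, the \emph{windows}. Put $\Lambda_k=\sum_{j>k}\lambda_j$. The BK model is the function on $\{-1,+1\}^{\Z_-}$ given by
\[
p(\omega)=\epsilon+(1-2\epsilon)\sum_{j\ge1}\lambda_j\,{\bf 1}\Big\{\omega_0\sum_{i=1}^{m_j}\omega_{-i}>0\Big\}.
\]
A \emph{$p$-measure} is the law of a stationary process $(X_t)_{t\in\Z}$ such that, almost surely,
\[
\P(X_0=\omega_0\mid X_{-i}=\omega_{-i},\ i\ge1)=p(\omega).
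\]
Its \emph{mean} is $\E[X_0]$. The variation $\var_n(p)$ is the supremum of $|p(\omega)-p(\omega')|$ over the pairs that agree on $\{-n,\dots,0\}$. Clearly
\begin{equation}\label{eq:var}
\var_n(p)\le\sum_{j:\,m_j>n}\lambda_j .
\end{equation}

We use three known results.
\begin{enumerate}[(K1)]
\item Since $p$ is attractive and symmetric, there is an ergodic $p$-measure $\mu^+$ of maximal mean, and the $p$-measure is unique if and only if this mean is zero \citep{Hulse}.
\item If $\sum_n\var_n(p)^2<\infty$, the $p$-measure is unique \citep{JO}.
\item If $\Lambda_k>\lambda_k$ for all $k\ge1$, there are functions $\Phi_k$, depending on $\epsilon$ and the weights, such that there are several $p$-measures whenever $m_{k+1}\ge\Phi_k(m_k)$ for all $k\ge0$, with $m_0=0$ \citep[Theorem 1]{GGT}.
\end{enumerate}
None of them is needed for our main theorem.

\begin{theo}\label{theo:main}
Let $\epsilon\in(0,1/2)$ and $0<M<1-2\epsilon$. Suppose that, for some $\gamma>0$ and all large $k$,
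\begin{equation}\label{eq:W}
\lambda_k\le\Lambda_k\le e^{-\gamma k}.
\end{equation}
Then there are a constant $C$ and windows satisfying
\[
m_j\le (j+1)^{Cj}\qquad\text{for all }j\ge1
\]
for which the BK model has a $p$-measure of mean at least $M$. In particular, it has several $p$-measures.
\end{theo}

\begin{coro}\label{cor:var}
For every $\epsilon\in(0,1/2)$ and all weights satisfying \eqref{eq:W}, there are $c>0$ and windows for which the BK model has several $p$-measures and
\[
\var_n(p)\le n^{-c/\log\log n}\qquad\text{for all large }n.
\]
\end{coro}

Condition \eqref{eq:W} holds for $\lambda_j=(1-s)s^{j-1}$ with $s\in[1/2,1)$, which includes the weights of \citet{BK} and those of Corollary 1 in \citet{GGT}. For these weights, \eqref{eq:var} and (K2) give uniqueness as soon as $\sum_jm_js^{2j}<\infty$. Hence the bound on $\log m_j$ in Theorem \ref{theo:main} is optimal up to a factor $O(\log j)$.

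Our windows are defined recursively, through mean hitting times of finite Markov chains. The next result shows that a condition of the form ``$m_j$ is large enough'' cannot replace this recursion.

\begin{theo}\label{theo:unique}
Let $\epsilon\in(0,1/2)$ and suppose that $\Lambda_k\le e^{-\gamma k}$ for some $\gamma>0$ and all large $k$. Let $(a_j)$ be a non-decreasing sequence with $a_1\ge3$ and $\log\log a_j=o(j)$. Then there are windows with $m_j\ge a_j$ for all $j$ for which the $p$-measure is unique.
\end{theo}

\begin{coro}\label{cor:alt}
Let $\epsilon\in(0,1/2)$ and $\lambda_j=(1-s)s^{j-1}$ with $s\in(1/2,1)$. There are four sequences of windows, with $m^{(1)}_j\le m^{(2)}_j\le m^{(3)}_j\le m^{(4)}_j$ for all $j$, such that the $p$-measure is unique for the first and the third, and not unique for the second and the fourth.
\end{coro}

Let us indicate why the tower can be avoided. A window much longer than the relaxation time of the shorter ones loses its majority at an exponentially small rate. The next relaxation time is then exponentially long, and iterating gives a tower. But the losses of magnetization at successive scales need only be summable. At step $k$ we therefore stop lengthening the window as soon as it separates the two phases by a power of $k$. The minimality of this choice keeps the later time scales small.

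\section{Couplings and points of increase}\label{sec:coupling}

\paragraph{{\bf Update function and truncations}}
Put $\theta=1-2\epsilon$ and $r_k=\theta\Lambda_k$, so that $r_0=\theta$. All chains are built from one sequence $(U_t)_{t\in\Z}$ of independent uniform variables on $(0,1)$. The kernel $p$ corresponds to the rule
\[
X_t=\begin{cases}
+1&\text{if }U_t\ge1-\epsilon,\\
-1&\text{if }\theta\le U_t<1-\epsilon,\\
\operatorname{sign}(X_{t-1}+\dots+X_{t-m_j})&\text{if }r_j\le U_t<r_{j-1}.
\end{cases}
\]
For $k\ge0$ and $0\le x\le r_k$, the Markov kernel $p_{k,x}$ uses the same rule when $U_t\ge r_k$, and sets $X_t=-1$ if $U_t<x$ and $X_t=+1$ if $x\le U_t<r_k$. It involves only the windows $m_1,\dots,m_k$. The parameter $x$ is the part of the remaining weight that votes $-1$.

A chain \emph{started at time $a$} has a prescribed past $(X_t)_{t\le a}$ and follows its rule for $t>a$. By default $a=0$. The \emph{top} chain has the past identically $+1$, and the \emph{bottom} chain the past identically $-1$. Given $m_1,\dots,m_k$, a \emph{chain of level $k$} is a chain with an arbitrary past and with kernel $p$ or $p_{k',x}$ for some $k'\ge k$, the later windows being arbitrary. Seen from a stopping time, it is again a chain of level $k$. We use the following facts repeatedly.

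\begin{enumerate}[(P1)]
\item \emph{Monotonicity.} The trajectory is non-decreasing in the past and non-increasing in $x$. From a common past, a chain of level $k$ lies between the $p_{k,r_k}$-chain and the $p_{k,0}$-chain. For $k'>k$, the $p_{k',x}$-chain lies below the $p_{k,x}$-chain, and they agree as long as the windows $m_{k+1},\dots,m_{k'}$ have positive sums.
\item \emph{Symmetry.} If $X$ is a $p_{k,x}$-chain, $-X$ has the law of a $p_{k,r_k-x}$-chain. The laws of the chains of level $k$ form a class invariant under $X\mapsto-X$.
\item \emph{Change of $x$.} If $t|x-x'|\le\epsilon/2$, replacing $x$ by $x'$ changes the probability of an event determined by the first $t$ steps by a factor at most $2$. Indeed, all transition probabilities are at least $\epsilon$.
\item \emph{Restart.} Let $T$ be the first time $t\ge t_0$, for some fixed $t_0\ge1$, at which $(X_t,X_{t-1},\dots)$ belongs to a non-empty decreasing set depending on finitely many coordinates. For a top chain,
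\[
\P(T\le t)\le t/\E[T]\qquad\text{and}\qquad \P(T\le2\E[T])\ge1/2 .
\]
The second bound is Markov's inequality. The first follows from $\E[T]\le t+\P(T>t)\E[T]$, which holds because the mean of $T$ is finite and is largest for the top chain.
\end{enumerate}

\medskip
\paragraph{{\bf Peaks and points of increase}}
Define $(S_t)_{t\in\Z}$ by $S_0=0$ and $S_t-S_{t-1}=X_t$; we write $S^X$ when there are several chains. The \emph{sum} of an interval $[a,a']$ is $S_{a'}-S_a$. Set
\[
D^+_n(t)=\max_{t-n\le i\le t}S_i-S_t,\qquad D^-_n(t)=S_t-\min_{t-n\le i\le t}S_i .
\]
We call $t$ an \emph{$n$-peak} if $D_n^+(t)=0$ and an \emph{$n$-trough} if $D_n^-(t)=0$.

At level $k\ge1$, \emph{peak} and \emph{trough} refer to $n=m_k$. A peak $t$ is a \emph{point of increase} if $S_{t+i}\ge S_t$ for $0\le i\le m_k$. \emph{Points of decrease} are defined symmetrically. Such a point is \emph{completed} at time $t+m_k$, and an interval \emph{contains} it if it contains $[t,t+m_k]$. Let $\tau_k(x)$ be the mean time at which the top $p_{k,x}$-chain completes its first point of decrease $t\ge0$. It is non-increasing in $x$, and (P4) applies to it.

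\begin{lemma}\label{lem:forget}
Let $k\ge1$.
\begin{enumerate}[(a)]
\item Let $X$ be a chain of level $k$ and $Y$ a $p_{k,r_k}$-chain, or let both be $p_{k,x}$-chains, started no later than $t$. If $t$ is a peak of $X$ and $S^Y_{t+i}\ge S^Y_t$ for $0\le i\le m_k$, then $X_i\ge Y_i$ for all $i>t$.
\item If a $p_{k,x}$-chain started no later than $a$ has a point of increase $t\ge a$, it agrees after time $t$ with the top $p_{k,x}$-chain started at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) by induction on $i$. Only the case where $U_i$ selects a window $m_j$ with $j\le k$ needs an argument. If $i-1-m_j\ge t$, the induction hypothesis applies to the whole window. Otherwise
\[
S^X_{i-1}-S^X_{i-1-m_j}\ge\big(S^Y_{i-1}-S^Y_t\big)+\big(S^X_t-S^X_{i-1-m_j}\big)\ge0 ,
\]
and $X_i=+1$ because $m_j$ is odd. In (b), the top chain $Y$ satisfies $Y\ge X$. So (a) applies and gives the reverse inequality after time $t$.
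\end{proof}

The next lemma is a form of the ballot theorem.

\begin{lemma}\label{lem:ballot}
Let $\eta>0$, $k\ge1$ and $n\ge m_k$. Suppose that the top $p_{k,x}$-chain has $\E[X_t]\ge3\eta$ for $1\le t\le\lceil n/\eta\rceil$. Then
\[
\P(S_i\ge\eta i\text{ for }0\le i\le n)\ge\eta
\]
for every $p_{k,x}$-chain with a peak at time $0$. If $x=r_k$, this holds for every chain of level $k$ with a peak at time $0$; moreover, for every chain of level $k$, a trough at a stopping time is a point of decrease with conditional probability at least $\eta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:forget}(a) and (P2), it suffices to bound the probability $\pi$ of the displayed event for the top chain. Let $H=\lceil n/\eta\rceil$ and $Z_i=S_i-\eta i$. As $i$ goes from $0$ to $H$, the quantity $\min_{i\le j\le H}Z_j$ goes from a non-positive value to $Z_H$. It increases by at most $1$ from $i$ to $i+1$, and only if $Z_j\ge Z_i$ for all $j\in[i,H]$. For $i\le H-n$ this has probability at most $\pi$, by comparison with the top chain started at $i$. Thus $H\pi+n\ge\E[Z_H]\ge2\eta H$, and $\pi\ge\eta$.
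\end{proof}

\begin{lemma}\label{lem:decide}
For every trajectory and all integers $n,d\ge1$, every interval of length $n\lceil n/d\rceil$ contains a time $t$ with $D_n^+(t)<d$ or $D_n^-(t)<d$. In particular, every interval of length $n^2$ contains an $n$-peak or an $n$-trough.
\end{lemma}

\begin{proof}
Suppose that $D_n^\pm\ge d$ on the interval. There, $\min_{[t-n,t]}S$ is non-decreasing in $t$, while $\max_{[t-n,t]}S$ is non-increasing and drops by at least $d$ every $n$ steps. Their difference is initially at most $n$ and always positive, a contradiction.
\end{proof}

We now show that a chain without points of decrease moves upwards at a positive speed.

\begin{lemma}\label{lem:speed}
Let $\eta\in(0,1/3)$ and $\kappa=\eta^3/100$. There is $c=c(\eta)>0$ with the following property. Let $k\ge1$, $\ell=m_k$, and let $u\ge2\ell/\eta$ be an integer such that
\begin{enumerate}[(a)]
\item the top $p_{k,r_k}$-chain has $\E[X_t]\ge3\eta$ for $1\le t\le\lceil u/\eta\rceil$;
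\item every chain of level $k$ has a peak or a trough in $[0,u]$ with probability at least $\eta/5$.
\end{enumerate}
Then, for every chain of level $k$ and every integer $b\ge u/c$,
\[
\P\big([0,b]\text{ contains no point of decrease, and }S_b<\kappa b\big)\le e^{-cb/u}.
\]
\end{lemma}

\begin{proof}
Let $n=\lfloor b/(2u)\rfloor$, which is large if $c$ is small, and consider $n$ consecutive intervals of length $2u$ in $[0,b]$. Call one of them successful if its first half has a time $t$ that is a point of decrease or satisfies $S_{t+u}-S_t\ge\eta u$. By (b) and Lemma \ref{lem:ballot}, each is successful with conditional probability at least $\eta^2/5$. By Chernoff's bound there are at least $\eta^2n/10$ successes, except with probability $e^{-\eta^2n/40}$.

Let $\nu_1$ be the first trough in $[0,\infty)$ and $\nu_{i+1}$ the first trough in $[\nu_i+\ell,\infty)$. Put $q=\lfloor\eta^2n/40\rfloor$. By Lemma \ref{lem:ballot}, one of $\nu_1,\dots,\nu_q$ is a point of decrease, except with probability $(1-\eta)^q$.

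Suppose that neither exception occurs and that $[0,b]$ contains no point of decrease. Then $\nu_q>b-\ell$, so $[0,b]$ has at most $q\ell$ troughs. The running minimum $\min_{[t-\ell,t]}S$ lies between $S_t-\ell$ and $S_t$. It decreases only at troughs, by at most $1$ each time, and it gains at least $\eta u-\ell\ge\eta u/2$ at each success. Hence
\[
S_b\ge\frac{\eta^2n}{10}\cdot\frac{\eta u}2-(q+1)\ell\ge\frac{\eta^3nu}{40}\ge\kappa b.\qedhere
\]
\end{proof}

An interval of length $b$ will be called \emph{typical} if it contains a point of decrease unless its sum is at least $\kappa b$, and contains a point of increase unless its sum is at most $-\kappa b$. By symmetry, a given interval in $[0,\infty)$ fails to be typical with at most twice the probability in Lemma \ref{lem:speed}. The $i$-th \emph{block} is the interval $[(i-1)b,ib]$.

\section{Proof of Theorem \ref{theo:main} and Corollary \ref{cor:var}}\label{sec:proof1}

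Let $\eta=M/3$ and $\kappa=\eta^3/100$. Fix $k_1\ge1$ such that \eqref{eq:W} holds for $k\ge k_1$ and $\theta-2r_{k_1}>M$. We use a constant $B$ and a large integer $N_0$, chosen in this order. Given windows $m_1,\dots,m_k$, write
\[
N=N_0+k,\qquad \ell=m_k,\qquad b=\lfloor\tau_k(r_k)/N\rfloor .
\]
We call these windows \emph{good} if the following conditions hold.
\begin{enumerate}[(G1)]
\item We have $b\ge N^3\ell$, and for every chain of level $k$ the interval $[0,b]$ is typical except with probability $2e^{-N^2}$.
\item The top $p_{k,r_k}$-chain has $\E[X_t]\ge M$ for $1\le t\le\lceil\ell/\eta\rceil$.
\item The top $p_{k,r_{k+1}}$-chain has $\E[X_t]\ge M+1/N$ for $1\le t\le N^6b$.
\item $\tau_k(r_{k+1})\ge N^{21}b$.
\item $\tau_k(r_j)\le N^{B(j+k)}$ for all $j\ge k$.
\end{enumerate}
Condition (G4) says that the vote of the single weight $\lambda_{k+1}$ greatly prolongs the plus phase. Condition (G5) limits all time scales.

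\begin{lemma}\label{lem:start}
There is $B\ge65$ such that, for all large $N_0$, there are good windows $m_1,\dots,m_{k_1}$.
\end{lemma}

\begin{proof}
Let $k=k_1$; here $o(1)$ refers to $N_0\to\infty$. For $x\in[0,r_k]$, the steps of a $p_{0,x}$-chain are independent with mean $\theta-2x>M$. By Cram\'er's theorem, a sum of $n$ of them is negative with probability $e^{-nI(x)+o(n)}$, where $I(x)=-\frac12\log(1-(\theta-2x)^2)$. This function is positive and strictly decreasing on $[0,r_k]$. Choose $K$ with
\[
KI(r_k)\ge5,\qquad K\big(I(r_{k+1})-I(r_k)\big)\ge21,
\]
and let $m_1,\dots,m_k$ be the first $k$ odd integers exceeding $K\log N$.

Fix $x\in[0,r_k]$. For the top $p_{0,x}$-chain, the probability that one of these windows has a negative sum by time $t$ is at most $tN^{-KI(x)+o(1)}$. Until then the chain has no trough and agrees with the top $p_{k,x}$-chain. For the latter we get
\begin{equation}\label{eq:base}
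\E[X_t]\ge\theta-2x-tN^{-KI(x)+o(1)},\qquad \tau_k(x)\ge N^{KI(x)-o(1)} .
\end{equation}
This gives (G2) and hypothesis (a) of Lemma \ref{lem:speed} with $u=\ell^2$. Hypothesis (b) holds by Lemma \ref{lem:decide}. As $b\ge N^{4-o(1)}$, (G1) follows.

A sequence of $\ell$ steps with negative sum has a cyclic shift ending in an $\ell$-trough. So the top $p_{0,x}$-chain, and by (P1) also the top $p_{k,x}$-chain, has a trough at time $\ell$ with probability at least $N^{-KI(x)-o(1)}$. Lemma \ref{lem:ballot}, (P4) and \eqref{eq:base} now give $\tau_k(x)=N^{KI(x)+o(1)}$. Conditions (G3) and (G4) follow from the choice of $K$. Since $\tau_k(r_j)\le\tau_k(0)$, (G5) holds with $B=\max\{65,KI(0)+1\}$.
\end{proof}

\paragraph{{\bf The inductive step}}
Let $m_1,\dots,m_k$ be good, with $k\ge k_1$. We shall extend them to a longer good sequence. All inequalities below hold once $N_0$ is large in terms of $\epsilon,\eta,\gamma$ and $B$, uniformly in $k$. Peaks, troughs, points of increase and blocks refer to level $k$ unless stated otherwise. Put
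\[
\tau=\tau_k,\qquad h=\lfloor\sqrt N\rfloor b,\qquad J=\lceil N^{3/2}\rceil .
\]
Since $b\le N^{2BN}$ and $r_J\le e^{-\gamma J}$,
\begin{equation}\label{eq:J}
N^6b\,r_J\le\epsilon/2,\qquad N^{B(J+k)+2}\le e^{N^2/2}.
\end{equation}

We first turn approximate troughs into exact ones.

\begin{lemma}\label{lem:near}
Every chain of level $k$ has the following properties.
\begin{enumerate}[(a)]
\item If time $0$ is a trough, then $\P(S_h\le-\kappa h)\ge\eta/2$.
\item Let $n\ge h$ and $h\le H\le N^{11}b$. Let $\pi$ be the probability that $D_n^-(t)\le10b$ for some $t\in[h,H]$. Then there is an $n$-trough in $[0,H+h]$ with probability at least $\frac\eta2\big(\pi-2N^{11}e^{-N^2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y$ be the top $p_{k,r_k}$-chain. By (G2) and Lemma \ref{lem:ballot}, $S^Y\ge0$ on $[0,\ell]$ with probability at least $\eta$. By (P4), $Y$ completes a point of decrease by time $h$ with probability at most $h/\tau(r_k)\le N^{-1/2}$. If it does not, and its blocks in $[0,h]$ are typical, then $S_h^Y\ge\kappa h$. Lemma \ref{lem:forget}(a) and symmetry give the claim.

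(b) Suppose that all blocks in $[0,H]$ are typical and that $D^-_n(t)\le10b$ with $t\in[h,H]$. Let $i_0=\lceil12/\kappa\rceil$. The last $i_0$ complete blocks before $t$ lie in $[t-h,t]$ and have total sum at most $11b$. One of them has sum less than $\kappa b$, so it contains a trough $t'$. As $D^-_n$ changes by at most $2$ per step,
\[
D_n^-(t')\le10b+2(i_0+1)b\le\kappa h .
\]
Apply (a) at the first trough $\nu\in[0,H]$ with $D_n^-(\nu)\le\kappa h$. If $S_{\nu+h}\le S_\nu-\kappa h$, the minimum of $S$ on $[\nu,\nu+h]$ is attained at an $n$-trough.
\end{proof}

For $m\ge h$, let $T_m$ be the first time $t\ge1$ with $S_t-S_{t-m}\le b$. Let $\sigma(x,m)$ be its mean for the top $p_{k,x}$-chain, which is non-increasing in $x$. Before $T_m$, every window of length in $[m,m+b]$ has a positive sum.

\begin{lemma}\label{lem:sigma}
For $h\le m\le N^5b$ and $0\le x\le r_k$,
\begin{enumerate}[(a)]
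\item $\sigma(r_{k+1},m)\ge N^{20}b$;
\item $\sigma(x,h)\le N\tau(x)$;
\item $\sigma(r_{k+1},m)\le N\tau(r_{k+1})$;
\item $\sigma(r_J,N^5b)\ge e^{N^2}$;
\item $\sigma(x,m+1)\le N\sigma(x,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (G4), (P4) and (G1), with probability at least $1/2$ no point of decrease is completed by time $2N^{20}b$ and all blocks in $[0,2N^{20}b]$ are typical. All these blocks, and those in the past, then have sum at least $\kappa b$. So every window of length $m$ ending by that time has sum at least $\kappa(m-2b)-2b>b$.

(b) A trough occurs by time $2\tau(x)$ with probability at least $1/2$. By Lemma \ref{lem:near}(a), $\P(T_h\le2\tau(x)+h)\ge\eta/4$. Since $h\le\tau(x)$, (P4) gives $\sigma(x,h)\le12\tau(x)/\eta$.

(c) This is the only use of the first inequality in \eqref{eq:W}, which gives $r_k-r_{k+1}\le r_{k+1}$. By (G3), (P1) and Lemma \ref{lem:ballot}, a $p_{k,r_k-r_{k+1}}$-chain with a peak at $0$ has $S_m>0$ with probability at least $\eta$. By (P2), a $p_{k,r_{k+1}}$-chain with a trough at $0$ has $S_m<0$ with probability at least $\eta$. Since $m\le\tau(r_{k+1})$, we conclude as in (b).

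(d) As $\tau(r_k)\le2Nb$, the top $p_{k,r_k}$-chain completes a point of decrease by time $4Nb$ with probability at least $1/2$. By (P3), \eqref{eq:J} and (P4), $\tau(r_k-r_J)\le16Nb$. By symmetry, the bottom $p_{k,r_J}$-chain completes a point of increase after a mean time at most $16Nb$. From then on it agrees with the top chain, by Lemma \ref{lem:forget}(b). Using (G3), we obtain for the bottom chain
\[
\E[S_{N^2b}]\ge3\eta N^2b-32Nb\ge2\eta N^2b .
\]
Split a window of length $N^5b$ into $N^3$ intervals of length $N^2b$. On each of them the top chain dominates the bottom chain started at its left endpoint, and the resulting sums are independent. By Hoeffding's inequality, the window has sum at most $b$ with probability at most $e^{-\eta^2N^3/2}$. A union bound gives $\P(T_{N^5b}\le2e^{N^2})\le1/2$.

(e) If the symbol after time $T_m$ is $-1$, then $T_{m+1}\le T_m+1$. Thus $\P(T_{m+1}\le2\sigma(x,m)+1)\ge\epsilon/2$, and (P4) applies.
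\end{proof}

\paragraph{{\bf Choice of the new windows}}
Consider the inequalities
\[
\sigma(r_j,m)\le N^{B(j+k)+1},\qquad k+1\le j\le J .
\]
By (G5) and Lemma \ref{lem:sigma}(b), they all hold for $m=h$. By part (c), the one with $j=k+1$ holds for every $m\in[h,N^5b]$. By part (d) and \eqref{eq:J}, the one with $j=J$ fails for $m=N^5b$.

From now on, $m$ is the least integer greater than $h$ for which one of them fails, and $k'$ is such that the one with $j=k'+1$ fails. Then $m\le N^5b$ and $k<k'<J$. Write $\sigma(x)=\sigma(x,m)$. By parts (a) and (e),
\begin{equation}\label{eq:barrier}
\sigma(r_{k'+1})>N^{B(k'+k+1)+1},\qquad N^{20}b\le\sigma(r_j)\le N^{B(j+k)+2}\quad(k<j\le J).
\end{equation}
Let $m_{k+1},\dots,m_{k'}$ be the first $k'-k$ odd integers not smaller than $m$. They exceed $m_k$, and they lie in $[m,m+b]$ because $2J\le b$.

The upper bounds in \eqref{eq:barrier} concern the first time at which a new window can lose its majority. We need the same bounds, up to a fixed power of $N$, for the first trough on the new scale.

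\begin{lemma}\label{lem:swap}
For every $j>k$, the top $p_{k,r_j}$-chain has an $(m+b)$-trough in $[0,3N^5b]$ with probability at least $b\,N^{-B(j+k)-18}$.
\end{lemma}

\begin{proof}
We prove twice this bound for $j\le J$. The case $j>J$ then follows from the case $j=J$ by (P3) and \eqref{eq:J}. The idea is to cut the window that ends at $T_m$ at its lowest point and to exchange the two pieces.

Let $X$ be the top chain, $\sigma=\sigma(r_j)$ and $n=\lceil m/b\rceil\le N^5$. Let $F$ be the event that $4m<T_m\le2\sigma$ and that the blocks $1,\dots,\lceil2\sigma/b\rceil$ are typical. By (P4), (G1), \eqref{eq:J} and \eqref{eq:barrier}, $\P(F)\ge1/3$.

Assume that $F$ occurs. Put $w_i=S_{ib}/b$ and $z=\lceil T_m/b\rceil$. Then $z>2n$ and $w_z-w_{z-n}\le3$. The blocks $z-2n+1,\dots,z-n$ cannot all have negative sums, since this would give $T_m\le(z-n)b$. Let $a$ be the index of the last one with a non-negative sum. Then $w_z-w_a\le3$. Let $f$ minimize $w_i$ over $a\le i\le z$, and put
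\[
i_1=f-a+1,\qquad i_2=z-f,\qquad v=\lfloor w_a-w_f\rfloor .
\]
We have $n+1\le i_1+i_2\le2n$ and $0\le v<2n$. Moreover,
\begin{align*}
S_{fb}-S_{(a-1)b}&\le(1-v)b,\\
S_{fb}-S_t&\le b&&\text{for }(a-1)b\le t\le fb,\\
S_{zb}-S_t&\le(v+5)b&&\text{for }fb\le t\le zb .
\end{align*}

Block $a$ has a non-negative sum, so it contains a point of increase. The same holds for block $f+1$ if $f<z$. By Lemma \ref{lem:forget}(b), the top chain started at $(a-1)b$ agrees with $X$ after its first block, and so does the top chain started at $fb$ if $f<z$. Their sums therefore exceed those of $X$ by at most $2b$. For a chain started at time $0$, define the decreasing events
\begin{align*}
F_1&=\{S_{i_1b}\le(3-v)b,\ \text{and } S_{i_1b}-S_t\le3b\text{ for }0\le t\le i_1b\},\\
F_2&=\{S_{i_2b}-S_t\le(v+7)b\text{ for }0\le t\le i_2b\}.
\end{align*}
Up to a shift of time, the top chain started at $(a-1)b$ satisfies $F_1$ and the top chain started at $fb$ satisfies $F_2$. For fixed $(a,i_1,i_2,v)$, these two events depend on disjoint sets of variables $U_t$. There are at most $(3\sigma/b)(2n)^3$ such quadruples. Hence, for some deterministic $(i_1,i_2,v)$ as above,
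\[
\P(F_1)\P(F_2)\ge\frac{b}{72N^{15}\sigma},
\]
both probabilities referring to the top chain.

Now reverse the order. With probability $\P(F_1)\P(F_2)$, the chain $X$ satisfies $F_2$ and the top chain started at $i_2b$ satisfies the shifted event $F_1$. By (P1), $X$ then satisfies this shifted event too. At time $t_1=(i_1+i_2)b\in[m+b,2N^5b]$ we obtain $S_{t_1}-S_t\le10b$ for all $t\in[0,t_1]$, so that $D^-_{m+b}(t_1)\le10b$. By Lemma \ref{lem:near}(b), the required probability is at least
\[
\frac\eta2\Big(\frac b{72N^{15}\sigma}-2N^{11}e^{-N^2}\Big)\ge\frac{2b}{N^{16}\sigma},
\]
where we used $\sigma\le e^{N^2/2}$. The claim follows from \eqref{eq:barrier}.
\end{proof}

\begin{lemma}\label{lem:step}
The windows $m_1,\dots,m_{k'}$ are good.
\end{lemma}

\begin{proof}
Let $N',\ell',b',\tau'$ be the quantities at level $k'$. Note that $N<N'\le N^2$ and $\ell'\le m+b\le2N^5b$. For $x\le r_{k'}$, let $X'$ be the top $p_{k',x}$-chain and $X$ the top $p_{k,x}$-chain. Then $X'\le X$, with equality up to time $T_m$. An $\ell'$-trough at $t$ implies $S_t-S_{t-m}\le b$, so
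\begin{equation}\label{eq:lower}
\tau'(x)\ge\sigma(x).
\end{equation}

We claim that, for all $t\ge1$,
\begin{equation}\label{eq:mean}
\E[X'_t]\ge M+\frac1N-\frac{2t}{\sigma(x)}-4N^5e^{-N^2}.
\end{equation}
For $t\le m$ this follows from (G3), (P1) and (P4). Let $t>m$, and let $Y$ be the top $p_{k,x}$-chain started at $t-m$. If $T_m>t$, one of the $\lfloor m/b\rfloor$ consecutive intervals of length $b$ starting from $t-m$ has a positive sum for $X$. If it is typical, it contains a point of increase, and $X'_t=X_t=Y_t$ by Lemma \ref{lem:forget}(b). Thus
\[
\P(X'_t\ne Y_t)\le t/\sigma(x)+2N^5e^{-N^2}.
\]
Since $\E[Y_t]\ge M+1/N$ by (G3) and (P1), we get \eqref{eq:mean}.

Next we apply Lemma \ref{lem:speed} at level $k'$ with $u=N^{11}b$. As $\sigma(r_{k'})\ge N^{20}b$, \eqref{eq:mean} gives hypothesis (a), and hence also (G2). For hypothesis (b), let $H=h+\ell'\lceil\ell'/b\rceil\le5N^{10}b$. By Lemma \ref{lem:decide}, one of $D^+_{\ell'}$ and $D^-_{\ell'}$ falls below $b$ during $[h,H]$, so one of these two events has probability at least $1/2$. A chain of level $k'$ is also of level $k$. Lemma \ref{lem:near}(b) and symmetry thus give an $\ell'$-peak or an $\ell'$-trough in $[0,u]$ with probability at least $\eta/5$. By \eqref{eq:lower},
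\[
b'\ge N^{18}b-1\ge N'^3u ,
\]
and (G1) follows from Lemma \ref{lem:speed}.

Let $x=r_j$ with $j\ge k'$. Every $(m+b)$-trough of $X$ is an $\ell'$-trough of $X'$. By Lemma \ref{lem:ballot}, the first $\ell'$-trough of $X'$ is a point of decrease at level $k'$ with conditional probability at least $\eta$. Lemma \ref{lem:swap} and (P4) give
\[
\tau'(r_j)\le\frac{5N^5b}{\eta\, b\,N^{-B(j+k)-18}}\le N^{B(j+k)+24},
\]
which implies (G5) since $k'\ge k+1$. In particular $b'\le N^{B(k'+k)+24}$. By \eqref{eq:barrier} and $B\ge65$,
\[
\sigma(r_{k'+1})\ge N^{B-23}b'\ge N'^{21}b' .
\]
Together with \eqref{eq:lower}, this is (G4). Finally, for $x=r_{k'+1}$ and $t\le N'^6b'$, the two error terms in \eqref{eq:mean} add up to at most $3N^{-15}\le1/N-1/N'$. This is (G3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Lemmas \ref{lem:start} and \ref{lem:step} produce an infinite sequence of windows with infinitely many good initial segments. If $m_j$ is added in the step from $k$ to $k'$, then by (G5)
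\[
m_j\le2N^5b\le N^{2Bk+5}\le(N_0+j)^{2Bj+5}.
\]
So $m_j\le(j+1)^{Cj}$ for a suitable $C$ and all $j$.

The top $p$-chain dominates every top $p_{k,r_k}$-chain. By (G2) it satisfies $\E[X_t]\ge M$ for all $t\ge1$. Since $p$ is continuous, any weak limit point of the Ces\`aro averages of its shifted laws is a $p$-measure, and it has mean at least $M$. Reversing all signs gives another $p$-measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:var}]
Take the windows of Theorem \ref{theo:main}, with $C\ge1$, and let $k=\lfloor\log n/(C\log\log n)\rfloor$. For large $n$ we have $m_k\le n$. Then \eqref{eq:var} gives $\var_n(p)\le\Lambda_k\le e^{-\gamma k}$.
\end{proof}

\section{Proof of Theorem \ref{theo:unique} and Corollary \ref{cor:alt}}\label{sec:proof2}

We add windows in two groups. The first makes changes of phase extremely rare. The second uses up almost all the remaining weight on a scale much shorter than the time between two changes. What is left is too small to favour either phase.

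\begin{lemma}\label{lem:kill}
Assume the hypotheses of Theorem \ref{theo:unique}. Let $k_0\ge0$ and $m_1,\dots,m_{k_0}$ be given, and suppose that the stationary $p_{k_0,0}$-chain has mean $5\eta>0$. Then there are $k'>k_0$, further windows $m_j\ge a_j$ for $k_0<j\le k'$, and a number $\tau\ge m_{k'}$ such that every chain of level $k'$ satisfies
\[
\P\big(S_{t+n}<S_t\text{ for some }t\in[0,3\tau]\big)\ge\eta^2/4,\qquad n=\lfloor\eta\tau/20\rfloor .
\]
\end{lemma}

\begin{proof}
The stationary mean of the finite Markov chain $p_{k_0,x}$ is continuous in $x$. Fix $k>k_0$ such that it is at least $4\eta$ for $x=r_k$. Let $\ell$ be a large odd integer; $o(1)$ refers to $\ell\to\infty$. Put
\[
L=\lceil e^{\sqrt\ell}\rceil,\qquad k'=\lceil6\gamma^{-1}\log\ell\rceil .
\]
Let $m_{k_0+1},\dots,m_k$ be consecutive odd integers ending at $\ell$. Let $m_{k+1},\dots,m_{k'}$ be consecutive odd integers in $[L,2L]$. For large $\ell$ we have $r_{k'}\le\ell^{-6}$, and $m_j\ge a_j$ for $k_0<j\le k'$ because $\log a_{k'}=\ell^{o(1)}$. Set $\tau=\tau_k(0)$.

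The top $p_{k_0,r_k}$-chain dominates the stationary one. By the large deviation bound for finite irreducible Markov chains, a given window of length $\ell-O(1)$ has a negative sum with probability exponentially small in $\ell$. So, with probability $1-o(1)$, the windows $m_{k_0+1},\dots,m_k$ stay positive up to time $L^2$. Hence the top $p_{k,r_k}$-chain $Y$ has $\E[Y_t]\ge3\eta$ for $1\le t\le L^2$, and $\tau\ge L^2/2$. Also $\tau\le2\ell\epsilon^{-2\ell}$, since $2\ell$ consecutive symbols $-1$ form a point of decrease.

Apply Lemma \ref{lem:ballot} with $n_1=\lceil2L/\eta\rceil$ in place of $n$. The first time at which the walk has risen by $2L$ is a $2L$-peak. We obtain:
\begin{enumerate}[(i)]
\item from an $\ell$-peak, every chain of level $k'$ reaches an $m_{k'}$-peak within time $n_1$ with probability at least $\eta$;
\item the top $p_{k',r_{k'}}$-chain $Z$ has $S^Z\ge0$ on $[0,m_{k'}]$ with probability at least $\eta$.
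\end{enumerate}

By Lemma \ref{lem:decide}, Lemma \ref{lem:speed} applies at level $k$ with $u=\ell^2$ and $b=\ell^5$. Let $W$ be the top $p_{k,r_{k'}}$-chain. With probability $1-o(1)$, all its blocks in $[0,\tau]$ are typical; we work on this event. Let $T$ be the time at which $W$ completes its first point of decrease at level $k$.

Suppose that $T\le n$ and $T\in(ib,(i+1)b]$ with $i\ge2$. Block $i-1$ contains no point of decrease, so it contains a point of increase. By Lemma \ref{lem:forget}(b), the top $p_{k,r_{k'}}$-chain started at $(i-2)b$ agrees with $W$ after time $(i-1)b$. It therefore completes a point of decrease within $3b$ steps. By (P3), this is at most twice as likely as for the kernel $p_{k,0}$, so by (P4) it has probability at most $6b/\tau$. The same bound applies directly when $i\le1$. Summing over $i$,
\[
\P(T\le n)\le6(n+b)/\tau+o(1)\le3\eta/10+o(1).
\]

If $T>n$, all blocks of $W$ up to time $n$ have sum at least $\kappa b$. Then $S_n^W>0$, all windows of length at least $L$ stay positive up to time $n$, and $Z=W$ up to time $n$. Together with (ii) and Lemma \ref{lem:forget}(a) at level $k'$, this shows:
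\begin{enumerate}
\item[(iii)] from an $m_{k'}$-peak at time $0$, every chain of level $k'$ has $S_n>0$ with probability at least $\eta/2$.
\end{enumerate}

A chain of level $k'$ lies below the top $p_{k,0}$-chain. It thus has an $\ell$-trough in $[0,2\tau]$ with probability at least $1/2$. Since $n_1\le\tau$, the mirror images of (i) and (iii) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:unique}]
By (P1), the mean $M$ of $\mu^+$ is at most the stationary mean of $p_{k_0,0}$, for every $k_0$. Starting from $k_0=0$, apply Lemma \ref{lem:kill} repeatedly. If its hypothesis fails at some stage, any continuation with $m_j\ge a_j$ has $M=0$. Otherwise we obtain an infinite sequence of windows with $m_j\ge a_j$.

Suppose that $M>0$ for this sequence. At every stage $\eta\ge M/5$, and $\tau\to\infty$ along the stages. Given its past, the process with law $\mu^+$ is a chain of every level. By Lemma \ref{lem:kill}, at each stage
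\[
\mu^+\Big(\max_{0\le t\le4\tau}|S_t-Mt|\ge\frac M2\Big\lfloor\frac{M\tau}{100}\Big\rfloor\Big)\ge\frac{M^2}{100}.
\]
This contradicts the ergodic theorem. So $M=0$, and (K1) gives uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alt}]
Take $m^{(1)}_j=2j-1$, for which \eqref{eq:var} and (K2) give uniqueness. Take $m^{(2)}$ from Theorem \ref{theo:main}, and $m^{(3)}$ from Theorem \ref{theo:unique} with $a_j=m_j^{(2)}+2$. Finally, use (K3) to choose $m^{(4)}_j\ge m^{(3)}_j$ recursively.
\end{proof}

\end{document}
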